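# The transparent mode of a driven binary disorder at finite frequency, and its protection by pulse shaping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast modulation of the interaction between mobile and frozen atoms gives, after time averaging, a dual random dimer model with one perfectly transmitted momentum. We treat the time-dependent lattice problem without this averaging, for disorder of any strength and with next-nearest neighbor tunneling $t'$. We prove that, away from the band center, this mode is localized at every sufficiently large finite frequency $\omega$. We derive a closed expression, with a controlled error, for the localization length around it. For harmonic modulation the height of the resonance is of order $(t'^2+\omega^{-4})^{-1}$. We then classify waveforms by how well they protect the resonance against $t'$. Suitable ones raise its height from order $t'^{-2}$ to $t'^{-4}$, and an explicit train of Lorentzian pulses raises it to at least order $t'^{-6}$.

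## I. Introduction

Uncorrelated disorder localizes a particle in one dimension [1]. Short-range correlations can leave isolated energies at which a wave crosses any sample without reflection [2,3]. The localization length $\lambda$ generically diverges there as the inverse square of the detuning, which is a theorem for chains built from independent finite blocks [4]. Weak-disorder expressions for $\lambda$ are known for correlated diagonal and off-diagonal disorder [5], and for diagonal disorder with longer hopping [6].

With cold atoms, such correlations can be produced by a frozen second species that never occupies adjacent sites. This realizes the dual random dimer model (DRDM) [7]. Kosior, Major, Płodzień and Zakrzewski [8] showed that modulating the interspecies interaction makes the off-diagonal disorder large and tunable. They obtained $\lambda$ at weak disorder and proposed the transparent mode as a momentum filter. Their expression refers to the time-averaged Hamiltonian and misses the shape of the resonance at strong disorder. They also found numerically that a very small $t'$ cuts the resonance off.

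Later work located the resonances of longer blocks, again in static models [9,10]. On the time-dependent side, scattering from a single driven site has been solved [11], and a slow staggered field was found numerically to localize the resonant state of a random dimer chain [12]. To our knowledge, these works neither give the height of the resonance in the driven model of Ref. [8] nor a way to increase it.

Here we do both. We eliminate the Floquet sidebands exactly, which leaves a perturbation that is weak near the resonance even when the disorder is strong. Tunneling by $t'$ and virtual sideband exchange enter this perturbation through the same amplitudes, so the drive can be shaped to make them cancel. Cancellation by additional harmonics has been used against interband heating [13], although the mechanism here is different. All results are analytical.

## II. The model

We set $\hbar$ and the nearest neighbor tunneling to one. A mobile particle is governed by

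$$
H(t)=H_0+V(t)\,n,\qquad H_0=-\Lambda+t'(\Lambda^2-2),\qquad V(t)=V_0+\omega\,\phi'(\omega t). \tag{1}
$$

Here $(\Lambda\psi)_j=\psi_{j+1}+\psi_{j-1}$, and the waveform $\phi(\theta)$ is real, $2\pi$-periodic and continuously differentiable. The occupations $n_j\in\{0,1\}$ of frozen atoms form the stationary Markov chain of the DRDM. An occupied site is followed by an empty one, and an empty site is followed by an occupied one with probability $\rho\in(0,1)$.

We characterize the waveform by

$$
W=e^{-i\phi(\theta)}=\sum_m c_me^{-im\theta},\qquad S_p=\sum_{m\ne0}\frac{|c_m|^2}{m^p}. \tag{2}
$$

Adding a constant to $\phi$, we take $c_0=g>0$, so that $S_0=1-g^2$. The harmonic drive of Ref. [8] is $\phi=K\sin\theta$ with $K=V_1/\omega$. It has $c_m=\mathcal J_m(K)$ up to a common sign, and $S_1=0$. Strong off-diagonal disorder means small $g$.

We consider the quasienergy $E=-2\cos k+2t'\cos2k$, with group velocity $v=2\sin k\,(1-4t'\cos k)$. At high frequency all sidebands $E+m\omega$ with $m\neq0$ are evanescent. Let $T_N$ be the exact Floquet transmission probability when frozen atoms are kept only on sites $1,\dots,N$. We define

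$$
\lambda^{-1}=-\lim_{N\to\infty}\frac{\ln T_N}{2N}. \tag{3}
$$

Appendix A shows that this limit exists almost surely and is not random.

Throughout, $\rho$ is fixed, $V_0$ is bounded, $g$ is bounded away from zero, and $k$ lies in a compact subset of $(0,\pi)\setminus\{\pi/2\}$. The parameter

$$
\eta=|t'|+1/\omega
$$

is assumed to be below a threshold that depends only on these data.

**Elimination of the sidebands.** Write $\psi_j=e^{-iEt}u_j(\omega t)$ with $u_j$ periodic. Let $e_m=e^{-im\theta}$, and let $Q$ project onto the sidebands $m\ne0$. The Floquet equation is $A_{n_j}u_j=(H_0u)_j$, where

$$
A_0=E+i\omega\partial_\theta,\qquad A_1=A_0-V=W(A_0-V_0)W^\dagger .
$$

Thus $A_1$ has eigenvectors $We_m$ and eigenvalues $\Delta+m\omega$, with $\Delta=E-V_0$. Define

$$
A'=\sum_{m\ne0}\frac{|We_m\rangle\langle We_m|}{\Delta+m\omega},\qquad 
\mathcal N=g^2+\Delta\langle e_0,A'e_0\rangle,\qquad 
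a=\frac{g\,We_0+\Delta A'e_0}{\mathcal N}-e_0 . \tag{4}
$$

Then $a\perp e_0$ and $A_1(e_0+a)=(\Delta/\mathcal N)e_0$. The vector $a$ is the sideband cloud on an occupied site.

Both $R_0=(QA_0Q)^{-1}$ and $R_1=(QA_1Q)^{-1}$ have norm $O(1/\omega)$. To see this for $R_1$, solve $A_1x=y+se_0$ with $x,y\perp e_0$. The solution is $x=p\,We_0+A'(y+se_0)$, where

$$
\Delta p-gs=\langle We_0,y\rangle,\qquad gp+\langle e_0,A'e_0\rangle s=-\langle e_0,A'y\rangle .
$$

This system has determinant $\mathcal N=g^2+O(1/\omega)$, and it gives $s=O(\|y\|)$ and $p=O(\|y\|/\omega)$.

Now put $u_j=\chi_j(e_0+n_ja)+\tilde u_j$ with $\tilde u_j\perp e_0$, and let $R$ act as $R_{n_j}$ on site $j$. The sideband part of the Floquet equation gives $n\chi a+\tilde u=(1-RH_0)^{-1}n\chi a$. In the remaining part we use $\langle e_0,A_1\tilde u_j\rangle=-\langle a,A_1\tilde u_j\rangle$. The result is the exact static equation

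$$
(H_0+\Sigma)\chi=E\chi,\qquad 
\Sigma=\Big(E-\frac{\Delta}{\mathcal N}\Big)n+n\,\langle a|H_0(1-RH_0)^{-1}|a\rangle\,n . \tag{5}
$$

The self-energy $\Sigma$ is Hermitian and acts only on occupied sites.

Expanding in $R$ gives a sum over paths between occupied sites. A path of $s$ steps, $l$ of which are next-nearest neighbor steps, is of order $\eta^{s+l-1}$. The neighbors of an occupied site are empty, so only the following paths contribute through order $\eta^2$:

- one long step;
- two short steps, either returning or reaching distance 2;
- one short and one long step, in either order, reaching distance 3;
- three short steps reaching distance 3.

All their intermediate sites are empty. With $\mu_p=\langle a,R_0^p\,a\rangle$ we obtain

$$
\Sigma_{ij}=n_in_j\big(\sigma_0\delta_{ij}+\sigma_2\delta_{|i-j|,2}+\sigma_3\delta_{|i-j|,3}\big)+\Sigma'_{ij}, \tag{6}
$$

$$
\sigma_0=E-\frac{\Delta}{\mathcal N}+2\mu_1,\qquad \sigma_2=t'\mu_0+\mu_1,\qquad \sigma_3=-2t'\mu_1-\mu_2 . \tag{7}
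$$

The remainder $\Sigma'$ is $O(\eta^3)$ in the exponentially weighted norm of Appendix A. From Eq. (4),

$$
\mu_p=\frac{S_p}{g^2\omega^p}+O(\omega^{-p-1}),\qquad 
\sigma_0=\frac{V_0-(1-g^2)E}{g^2}+O(1/\omega). \tag{8}
$$

For $\eta=0$ the self-energy vanishes at $E_t=V_0/(1-g^2)=-2\cos k_t$. This is the transparent mode of Ref. [8].

## III. Anderson localization length

We first ask whether this mode survives without the time averaging.

**Result 1.** *Under the assumptions of Sec. II, $\lambda<\infty$ for every nonconstant waveform, every finite $\omega$ and every $k$. This includes the case $t'=0$.*

The proof is in Appendix C. Since no tuning makes $\lambda$ infinite, the relevant question is how large it can be. Let

$$
\epsilon=|\sigma_0|+|\sigma_2|+|\sigma_3|+\eta^3 .
$$

This parameter is small throughout the band for weak disorder, and near $E_t$ for disorder of any strength.

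**Result 2.** *For sufficiently small $\epsilon$,*

$$
\lambda^{-1}=\frac{\rho(1-\rho)}{2(1+\rho)v^2}\left\{\frac{\tilde\sigma^2}{1+\rho^2+2\rho\cos2k}+4\rho(1-\rho)\Big[(\sigma_2-2\rho\sigma_3\cos k)^2+(1-\rho)\sigma_3^2\Big]\right\}+O(\epsilon^3\ln^2\epsilon+\epsilon\eta^3), \tag{9}
$$

*where*

$$
\tilde\sigma=\sigma_0+2\rho(\rho+2\cos2k)\,\sigma_2+4\rho\big[(1-\rho)\cos3k-\rho^2\cos k\big]\sigma_3 . \tag{10}
$$

The derivation is in Appendix B. The main term is a positive definite quadratic form in $(\sigma_0,\sigma_2,\sigma_3)$.

For $\eta=0$ only the first square remains. Equation (9) then equals the expression of Ref. [8] multiplied by $g^{-4}$. This factor is $10^4$ in their strong-disorder example, $g=0.1$, which explains why their expression gives the position of the resonance but not its width. This static limit is also covered by the general theory of Ref. [4]. The dependence on $\omega$ and $t'$ is the new part.

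From now on we fix a nonconstant waveform and take $0<|V_0|<2(1-g^2)$. Constants may depend on both. Let $\lambda_{\max}$ be the supremum of $\lambda$ over a small fixed interval around $E_t$.

By Eqs. (7) and (8), $\tilde\sigma$ crosses zero with nonzero slope at some $E_*=E_t+O(\eta)$, while $\partial_E\sigma_2$ and $\partial_E\sigma_3$ are $O(\eta^2)$. Whenever $|\sigma_2|+|\sigma_3|\gg\eta^3$, the divergence is therefore replaced by a Lorentzian peak. Its width is proportional to $\lambda_{\max}^{-1/2}$, and its height is given by

$$
\lambda_{\max}^{-1}\simeq\frac{\rho^2(1-\rho)^2}{2(1+\rho)\sin^2k_t}\Big[(\sigma_2+\rho E_t\sigma_3)^2+(1-\rho)\sigma_3^2\Big]_{E=E_*}. \tag{11}
$$

Here $\simeq$ means that the ratio of the two sides tends to one as $\eta\to0$.

For the harmonic drive $S_1=0$, so $\mu_1$ is needed to the next order. Equation (4) gives, up to $O(\omega^{-2})$ in norm,

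$$
a_m=\frac{c_m}{g}-\frac{\Delta}{g^2\omega}\sum_{l\ne0}\frac{c_lc_{m+l}}{l}.
$$

At $E_*$ we have $\Delta=g^2E_t+O(\eta)$. Hence

$$
\mu_1=-\frac{E_t(S_2+X)}{g^2\omega^2}+O(\eta\,\omega^{-2}),\qquad 
X=2\mathcal J_0\sum_{m,l\ne0}\frac{\mathcal J_m\mathcal J_l\mathcal J_{m+l}}{ml},
$$

with all Bessel functions evaluated at $K$. The height of the resonance for the protocol of Ref. [8] is then

$$
\lambda_{\max}^{-1}\simeq\frac{\rho^2(1-\rho)^2}{2(1+\rho)g^4\sin^2k_t}\left\{\left[(1-g^2)t'-\frac{E_t\big((1+\rho)S_2+X\big)}{\omega^2}\right]^2+(1-\rho)\frac{S_2^2}{\omega^4}\right\}. \tag{12}
$$

Since $S_2>0$, this is of order $t'^2+\omega^{-4}$. The two effects cannot cancel completely. The factor $g^{-4}$ accounts for the strong sensitivity to $t'$ observed in Ref. [8].

## IV. Next-nearest neighbor tunnelings

Equation (7) suggests a better protocol. If the upper and lower sidebands have unequal weights, $\mu_1$ is of order $1/\omega$ and can cancel $t'\mu_0$.

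Let $\lambda_*$ be the supremum of $\lambda_{\max}$ over all frequencies above a large fixed value. We write $\asymp$ for equality up to positive constant factors.

**Result 3.** *For small $t'\neq0$, every nonconstant waveform belongs to one of three classes.*

- *(a) If $t'S_1\ge0$, then $\lambda_*\asymp t'^{-2}$. This class contains the harmonic drive.*
- *(b) If $t'S_1<0$ and $S_0S_2\ne2S_1^2$, then $\lambda_*\asymp t'^{-4}$.*
- *(c) If $t'S_1<0$ and $S_0S_2=2S_1^2$, then $\lambda_*\ge c\,t'^{-6}$ with $c>0$.*

*In classes (b) and (c) these values are reached at $\omega=|S_1|/(S_0|t'|)+O(1)$. Class (c) contains a waveform for every $0<g\le0.9$ and either sign of $t'$.*

**Upper bounds.** With $x=1/\omega$, Eqs. (7) and (8) read

$$
g^2\sigma_2=t'S_0+xS_1+O(\eta^2),\qquad g^2\sigma_3=-x(2t'S_1+xS_2)+O(\eta^3), \tag{13}
$$

uniformly in the energy interval. There are three cases.

- If $t'S_1>0$, then $|\sigma_2|\asymp\eta$.
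- If $S_1=0$, then $\mu_1=O(x^2)$, so $|\sigma_2|+|\sigma_3|\asymp|t'|+x^2$.
- If $S_0S_2\ne2S_1^2$, the linear and quadratic forms in Eq. (13) have no common zero on $|t'|+x=1$. By compactness, $|\sigma_2|+|\sigma_3|\ge c\eta^2$.

In each case the error in Eq. (9) is smaller than half of the main term. This gives the upper bounds on $\lambda_*$ in (a) and (b).

**Lower bounds.** Result 2 implies $\lambda^{-1}\le C\epsilon^2$. For (a), take $x=|t'|$ and choose $E$ so that $\sigma_0=0$.

For (b) and (c), note that $\sigma_0$ and $\sigma_2$ are analytic in $(E,x,t')$ near $(E_t,0,0)$ and vanish there. Their Jacobian with respect to $(E,x)$ is $-S_0S_1/g^4\neq0$. The implicit function theorem solves $\sigma_0=\sigma_2=0$ with

$$
E=E_t+O(t'),\qquad x=-t'S_0/S_1+O(t'^2)>0 .
$$

At this point Eq. (13) gives

$$
\sigma_3=\frac{S_0}{g^2}\Big(2-\frac{S_0S_2}{S_1^2}\Big)t'^2+O(t'^3). \tag{14}
$$

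Thus $\epsilon=O(t'^2)$ in class (b) and $\epsilon=O(|t'|^3)$ in class (c), as required.

**A waveform of class (c).** Lorentzian pulses of area $2\pi$ produce sidebands on one side only [14]. We interlace two such trains of opposite signs and different widths:

$$
V(t)=V_0+\omega\left[\frac{1-\alpha^2}{1+\alpha^2+2\alpha\cos\omega t}-\frac{1-\beta^2}{1+\beta^2-2\beta\cos\omega t}\right],\qquad 0<\alpha,\beta<1 . \tag{15}
$$

With $z=e^{-i\theta}$, this corresponds to

$$
W=\frac{z+\alpha}{1+\alpha z}\cdot\frac{\beta z-1}{z-\beta}.
$$

Expand both factors in geometric series and put $s=(\alpha+\beta)/(1+\alpha\beta)$. For $m\ge1$,

$$
c_0=\frac{\alpha^2+\alpha\beta+\beta^2-1}{1+\alpha\beta},\qquad 
|c_m|=s(1-\alpha^2)\alpha^{m-1},\qquad |c_{-m}|=s(1-\beta^2)\beta^{m-1}.
$$

In terms of the polylogarithm,

$$
S_p=s^2\big[f_p(\alpha^2)+(-1)^pf_p(\beta^2)\big],\qquad f_p(q)=(1-q)^2\,\mathrm{Li}_p(q)/q .
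$$

The condition $c_0=g$ defines the arc $\alpha^2+\beta^2+(1-g)\alpha\beta=1+g$. It joins a point with $\alpha=\beta$ to the limiting point $(\alpha,\beta)=(1,g)$.

The ratio $S_1^2/(S_0S_2)$ is continuous on this arc and vanishes at the first end. At the second end $f_p(\alpha^2)\to0$ for $p=0,1,2$. With $q=g^2$ and $\ell=-\ln(1-q)/q$, the ratio therefore tends to

$$
\frac{\mathrm{Li}_1(q)^2}{\mathrm{Li}_0(q)\,\mathrm{Li}_2(q)}\ \ge\ \frac{2(1-q)\ell^2}{1+\ell},
$$

where we used $\mathrm{Li}_2\le(q+\mathrm{Li}_1)/2$.

The right side decreases with $q$. Indeed, $\ell$ increases, while $(1-q)\ell^2=[u/(2\sinh\frac u2)]^2$ with $u=-\ln(1-q)$ decreases. At $q=0.81$ we have $\ell=2.050\ldots$, and the right side exceeds $0.52$.

For every $g\le0.9$, the ratio thus equals $1/2$ somewhere on the arc. Exchanging $\alpha$ and $\beta$ preserves $g$ and the ratio, and it reverses the sign of $S_1$. This completes the proof of Result 3.

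The waveform depends only on $g$ and on the sign of $t'$. The transmitted momentum therefore remains tunable through $V_0$.

## V. Conclusions

The transparent mode created by modulated interactions is exact only in the time-averaged model. In the driven chain it is a peak of finite height, described by Eq. (9) at any disorder strength. Harmonic modulation cannot raise the peak above order $t'^{-2}$. The pulse train (15) raises it to at least order $t'^{-6}$, using no control other than the interspecies interaction. We do not claim that this last exponent is optimal.

These statements concern the single-band model (1). In an experiment, the frequency $\omega\sim1/|t'|$ and its relevant harmonics must stay below the band gap. A third-neighbor tunneling $t''$ of order $t'^2$ would add $t''\mu_0$ to $\sigma_3$. It would leave the gain to $t'^{-4}$ in place but change the condition defining class (c). Since $\mu_1^2\le\mu_0\mu_2$, the modified condition cannot be met if $t''<-t'^2$.

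## Appendix A: Transfer matrices for the exact self-energy

Let $\kappa\ge1$ be a constant, fixed below before $\eta$ is taken small. We say that a shift-covariant kernel $B_{ij}(n)$ has *size* $b$ if $B=\sum_{s\ge0}B^{(s)}$ with the following properties. The element $B^{(s)}_{ij}$ vanishes for $|i-j|>s$ and depends only on the $n_l$ with $|l-i|\le s$, and

$$
\sum_se^{4\kappa s}\sup_{n,i}\sum_j|B^{(s)}_{ij}|\le b .
$$

Sizes are submultiplicative. There are at most $4^s$ paths of $s$ steps, each staying within $2s$ sites of its origin. Hence $\Sigma-\sigma_0n$ has size $O(\eta)$ and $\Sigma'$ has size $O(\eta^3)$.

We call a function $f(n)$ *quasi-local of order* $b$ if $|f|\le Cb$, and if changing $n$ outside $[-l,l]$ changes $f$ by at most $Cbe^{-\kappa l}$. Its translates are denoted $f_j$.

**Construction.** We have $H_0-E=-(\Lambda-2\cos k)F$ with $F=1-t'(\Lambda+2\cos k)$. For $\xi=F^{1/2}\chi$, Eq. (5) becomes

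$$
\xi_{j+1}+\xi_{j-1}-2\cos k\,\xi_j=(B\xi)_j,\qquad B=F^{-1/2}\Sigma F^{-1/2}. \tag{A1}
$$

The kernel $B$ is Hermitian and has size $O(\epsilon)$, and $B-\sigma_0n$ has size $O(\eta)$. In this appendix $\epsilon$ need not be small.

Define $y_j=(y_j^+,y_j^-)$ by $\xi_j=y_j^++y_j^-$ and $\xi_{j-1}=e^{-ik}y_j^++e^{ik}y_j^-$. Then

$$
y_{j+1}^\pm=e^{\pm ik}\Big[y_j^\pm\pm\frac{(B\xi)_j}{2i\sin k}\Big]. \tag{A2}
$$

For given $y_0$, Eq. (A1) reads $\xi=\xi^{\rm free}+\mathcal VB\xi$. The Volterra operator $\mathcal V$ sums outward from the origin with kernel $\sin kp/\sin k$, where $p\ge1$ is the distance.

Use the norms $\|\xi\|_\nu=\sup_je^{-\nu|j|}|\xi_j|$ with $\nu=\kappa$ and $\nu=2\kappa$. In both, $\|\mathcal V\|\le\sum_ppe^{-\kappa p}$. Taking $\kappa$ large and then $\eta$ small gives $\|\mathcal VB\|\le1/2$.

Each $y_0$ therefore determines exactly one solution with finite $\|\xi\|_\kappa$. This class of solutions is invariant under translations, so $y_{j+1}=M_jy_j$ with a $2\times2$ matrix $M_j$.

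If two configurations agree on $[-l,l]$, their kernels differ only in terms with $|i|+s>l$. Consequently

$$
\|(B-B')\xi\|_{2\kappa}\le C\epsilon e^{-\kappa l}\|\xi\|_\kappa .
$$

The identity $\xi-\xi'=(1-\mathcal VB)^{-1}\mathcal V(B-B')\xi'$ now shows that $M-U$ is quasi-local of order $\epsilon$, where $U=\mathrm{diag}(e^{ik},e^{-ik})$.

Moreover, $M$ differs by $O(\eta)$ from the nearest neighbor transfer matrix with potential $\sigma_0n$, whose norm does not depend on $\kappa$. We may thus choose $\kappa$ so that

$$
\|M^{\pm1}\|^2\le e^{\kappa/2}. \tag{A3}
$$

**Current conservation.** Since $B$ is Hermitian, the current

$$
\mathrm{Im}\sum_{l<j\le l'}\bar\xi_l(\Lambda-B)_{ll'}\xi_{l'}
$$

does not depend on $j$. It equals $\sin k\;y_j^\dagger\Omega_jy_j$ for a Hermitian matrix $\Omega_j$. With $Z=\mathrm{diag}(1,-1)$, the difference $\Omega-Z$ is quasi-local of order $\min(\epsilon,\eta)$, because only off-diagonal elements of $B$ enter.

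The matrix $C_j=(Z\Omega_j)^{1/2}$, defined by its power series, satisfies $C_j^\dagger ZC_j=\Omega_j$. From now on $M_j$ denotes $C_{j+1}M_jC_j^{-1}$. It belongs to $U(1,1)$ and obeys the same bounds.

**Finite samples.** Remove the frozen atoms outside $[1,N]$. Each $M_j$ then differs from its stationary value (inside the sample) or from $U$ (outside) by $O(e^{-\kappa d})$, where $d$ is the distance to the nearest end.

By Eq. (A3), commuting such an error to that end costs at most $e^{\kappa d/2}$. The errors remain summable. The transfer matrix $P$ of the sample therefore equals the stationary product $M_N\cdots M_1$, up to left and right factors that are bounded and have bounded inverses.

For $P\in U(1,1)$ we have $T_N=|P_{22}|^{-2}$ and $|P_{22}|\le\|P\|\le2|P_{22}|$. By the Furstenberg–Kesten theorem, the limit (3) exists and equals the Lyapunov exponent of $M$.

## Appendix B: Phase map and the localization length

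We adapt the phase method of Refs. [15,16]. Define $r=M_{21}/M_{22}$ and $e^{2ik+i\delta}=M_{11}/M_{22}$. Both $r$ and $\delta$ are quasi-local of order $\epsilon$. A vector $(\zeta,1)$ with $|\zeta|=1$ grows in one step by the factor $|1+r\zeta|/\sqrt{1-|r|^2}$, and

$$
\zeta_{j+1}=e^{2ik+i\delta_j}\frac{\zeta_j+\bar r_j}{1+r_j\zeta_j}
=e^{2ik}\big(\zeta_j+\bar r_j+i\delta_j\zeta_j-r_j\zeta_j^2\big)+O(\epsilon^2). \tag{B1}
$$

Take $\zeta_0$ uniform on the circle. The mean logarithmic growth under any product $P$ is then exactly $\ln|P_{22}|$. Let $\langle\cdot\rangle$ denote the average over $\zeta_0$, the disorder and $j\le N$, with $N\to\infty$ along a subsequence on which the averages below converge. Then

$$
\lambda^{-1}=\Big\langle\tfrac12|r_j|^2+\mathrm{Re}\big(r_j\zeta_j-\tfrac12r_j^2\zeta_j^2\big)\Big\rangle+O(\epsilon^3). \tag{B2}
$$

The map (B1) has Lipschitz constant $1+O(\epsilon)$. Changing $n$ beyond site $j+l$ therefore changes $\zeta_j$ by $O(e^{-\kappa l})$. The Markov chain mixes at the rate $\rho^l$.

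Let $L=\lceil C\ln(1/\epsilon)\rceil$ with $C$ large. Let $f$ be a product, of total order $b$, of one or two quasi-local factors centered at sites $\ge j$. The two facts above imply that the covariance of $f$ with $\zeta_{j-L}^m$ is $O(b\epsilon^3)$ for $m=1,2$.

Averaging Eq. (B1) and its square gives $(1-e^{2imk})\langle\zeta^m\rangle=O(\epsilon)$. Since $k$ stays away from $0$, $\pi/2$ and $\pi$, we get $\langle\zeta^m\rangle=O(\epsilon)$. Together with $\zeta_j=e^{2ikL}\zeta_{j-L}+O(L\epsilon)$, this yields

$$
\langle f\zeta_j^m\rangle=O(bL\epsilon),\qquad m=1,2. \tag{B3}
$$

The last term of Eq. (B2) is thus $O(L\epsilon^3)$. Using Eq. (B3) in the average of Eq. (B1) gives

$$
\langle\zeta\rangle=\frac{e^{2ik}\langle\bar r\rangle}{1-e^{2ik}}+O(L\epsilon^2).
$$

Now iterate Eq. (B1) $L$ times, multiply by $r_j$, and use Eq. (B3) again:

$$
\langle r_j\zeta_j\rangle=e^{2ikL}\langle r\rangle\langle\zeta\rangle+\sum_{p=1}^Le^{2ikp}\langle r_p\bar r_0\rangle+O(L^2\epsilon^3).
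$$

Because $\mathrm{Re}\,[e^{2ik}/(1-e^{2ik})]=-1/2$, the terms containing $|\langle r\rangle|^2$ cancel in Eq. (B2). We are left with

$$
\lambda^{-1}=\tfrac12\sum_{|p|\le L}e^{2ikp}\big(\langle r_p\bar r_0\rangle-|\langle r\rangle|^2\big)+O(L^2\epsilon^3). \tag{B4}
$$

By Eq. (A2) and the conjugation by $C_j$,

$$
r_j=\frac{i}{2\sin k}\sum_lB_{j,j+l}e^{ikl}+e^{2ik}(C_{j+1})_{21}-(C_j)_{21}+O(\epsilon^2).
$$

Dropping the last term costs $O(L\epsilon^3)$ in Eq. (B4). The sum over $p$ can then be extended to infinity, where it becomes $\lim N^{-1}\mathbb E|\sum_{j=1}^Ne^{2ikj}r_j|^2$.

In this expression the terms with $C_j$ telescope. Each $F^{-1/2}$ in $B$ acts on a plane wave, which converts $2\sin k$ into $v$. Dropping $\Sigma'$ costs $O(\epsilon\eta^3)$. To the accuracy of Eq. (9), we therefore have

$$
\lambda^{-1}=\lim_{N\to\infty}\frac{\mathbb E|\mathcal A_N|^2}{2v^2N},\qquad 
\mathcal A_N=\sum_{j=1}^Ne^{2ikj}n_j\big(\sigma_0+2\sigma_2e^{-2ik}n_{j-2}+2\sigma_3e^{-3ik}n_{j-3}\big). \tag{B5}
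$$

**The disorder average.** The variables $\nu_j=n_j-\rho(1-n_{j-1})$ are martingale differences with conditional variance $\rho(1-\rho)(1-n_{j-1})$. Since $n_jn_{j+1}=0$,

$$
n_{j-2}n_j=n_{j-2}(\nu_j+\rho),\qquad 
n_{j-3}n_j=n_{j-3}\big(\nu_j-\rho\nu_{j-1}+\rho(1-\rho)\big).
$$

We also have $(1+\rho e^{2ik})\sum_je^{2ikj}n_j=\sum_je^{2ikj}\nu_j+O(1)$. Hence

$$
\mathcal A_N=\sum_je^{2ikj}\nu_j\,(Y+Y_2n_{j-2}+Y_3n_{j-3})+O(1),
$$

where

$$
Y=\frac{\sigma_0+2\rho\sigma_2e^{2ik}+2\rho(1-\rho)\sigma_3e^{3ik}}{1+\rho e^{2ik}},\qquad 
Y_2=2\sigma_2e^{-2ik}-2\rho\sigma_3e^{-ik},\qquad Y_3=2\sigma_3e^{-3ik}.
$$

The terms of this sum are orthogonal. The event $n_{j-1}=0$ has probability $1/(1+\rho)$. Given it, the mutually exclusive events $n_{j-2}=1$ and $n_{j-3}=1$ have probabilities $\rho$ and $\rho(1-\rho)$.

The bracket $Y+Y_2n_{j-2}+Y_3n_{j-3}$ thus has conditional mean $\tilde\sigma/(1+\rho e^{2ik})$ and conditional variance

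$$
\rho(1-\rho)\big[\,|Y_2-\rho Y_3|^2+(1-\rho)|Y_3|^2\big].
$$

Here $|Y_2-\rho Y_3|=2|\sigma_2-2\rho\sigma_3\cos k|$. Adding the squared modulus of the mean to the variance, and multiplying by $\rho(1-\rho)/[2(1+\rho)v^2]$, gives Eq. (9).

## Appendix C: Absence of an exactly transparent mode

We use the invariance principle [17,18] in the following form. Consider a Hölder continuous, fiber-bunched $SL(2,\mathbb R)$ cocycle over a mixing subshift of finite type with a fully supported Markov measure. If its Lyapunov exponent vanishes, there is a continuous family of probability measures $m_n$ on the projective line that is invariant under the cocycle and under its stable and unstable holonomies.

The holonomies are the limits of $P_N(n')^{-1}P_N(n)$ as $N\to\pm\infty$, for configurations that agree far in that direction. Here $P_N$ is the transfer matrix from site $0$ to site $N$. We combine the principle with the conformal barycenter [19], as in Ref. [20].

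Our cocycle satisfies the hypotheses. Its determinant is $1+O(\eta)$, so it can be normalized to $SU(1,1)\cong SL(2,\mathbb R)$. Quasi-locality and Eq. (A3) give Hölder continuity and fiber bunching.

**Zero exponent forbids all reflection.** Suppose $\lambda^{-1}=0$. The measure $m_0$ belonging to the empty lattice is invariant under $\zeta\mapsto e^{2ik}\zeta$. This rotation has order at least three, so every atom of $m_0$ has mass at most $1/3$. The measure therefore has a unique conformal barycenter in the unit disc, and by symmetry it is $0$.

Any finite arrangement of frozen atoms agrees with the empty lattice far away on both sides. The composition of its two holonomies is the matrix connecting its asymptotic plane wave amplitudes. This matrix preserves $m_0$, so it fixes $0$ and is diagonal. Every allowed finite arrangement is thus reflectionless. We now show that this is impossible.

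**One atom.** Its self-energy is a single number $s_1$. It reflects unless $s_1=0$, so we may assume $s_1=0$.

**Two atoms at distance $d$.** The sideband Green's function of the empty lattice, $G_d$, is diagonal in $m\ne0$, with entries

$$
G_{d,m}=\frac1{2\pi i}\oint_{|z|=1}\frac{z^{d-1}\,dz}{E+m\omega-\mathcal E(z)},\qquad 
\mathcal E(z)=-(z+z^{-1})+t'(z^2+z^{-2}).
$$

With $\hat V=QVQ$, define

$$
\mathsf t=(1-\hat VG_0)^{-1}\hat V,\qquad f=(1-\hat VG_0)^{-1}QVe_0 .
$$

The inverse is bounded because the sideband problem for one atom is invertible, by Sec. II. Since $V$ is not constant, $f\ne0$.

The total sideband sources on the two atoms satisfy $h_0=f\chi_0+\mathsf tG_dh_d$ and the same equation with $0\leftrightarrow d$. Projecting the Floquet equation on $e_0$ gives $(\Sigma\chi)_0=s_1\chi_0+\langle f,G_dh_d\rangle$. Since $\|G_d\|\to0$, we can solve these equations for large $d$:

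$$
\Sigma_{0d}=\Sigma_{d0}=\langle f,G_df\rangle+O(\|G_df\|^2),\qquad 
\Sigma_{00}=\Sigma_{dd}=O(\|G_df\|^2). \tag{C1}
$$

Consider the roots of $\mathcal E(z)=E+m\omega$ inside the unit disc, for those $m$ with $f_m\ne0$. They tend to zero as $|m|\to\infty$, so their largest modulus $q\in(0,1)$ is attained. Shifting the contour gives $\|G_df\|=O(q_1^d)$ for every $q_1>q$.

On the other hand, the numbers $\langle f,G_df\rangle$ are Laurent coefficients of the meromorphic function

$$
\sum_{m\ne0}\frac{|f_m|^2}{E+m\omega-\mathcal E(z)}.
$$

Different $m$ have different roots, so its poles on $|z|=q$ cannot cancel. Hence

$$
\limsup_{d\to\infty}|\langle f,G_df\rangle|^{1/d}=q .
$$

Choose $q_1$ with $q_1^2<q$. Equation (C1) then gives a sequence of distances along which $\Sigma_{0d}\neq0$, $\Sigma_{0d}\to0$ and $\Sigma_{00}/\Sigma_{0d}\to0$.

The outgoing Green's function of $H_0$ is bounded. Uniformly in $d$, the reflection amplitude of the pair is therefore

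$$
\frac{2e^{ikd}}{iv}\big(\Sigma_{0d}+\Sigma_{00}\cos kd\big)+O\big(|\Sigma_{0d}|^2+|\Sigma_{00}|^2\big).
$$

It is nonzero for large $d$ in this sequence. This contradiction proves Result 1.
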